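\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The sum of digits of rational primes in algebraic number systems}
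\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(q,\DD)$ be a number system in the ring of integers of a number field $K$, for example base $-2+i$ in $\Z[i]$. Drappeau and Hanna (2020) proved that the sum of digits is equidistributed over all prime elements, and left open the much thinner case of rational primes. Assuming that no power of $q$ lies in a proper subfield of $K$, we prove a prime number theorem over the rational primes, with a power saving, for every digital function that is not an additive character. In particular, we solve Gelfond's problem for rational primes in all the complex bases $-a\pm i$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $d$ with ring of integers $\OO$. Let $q\in\OO$ have all its conjugates outside the closed unit disc, and let $\DD\ni0$ be a complete set of residues modulo $q$. We call $(q,\DD)$ a \emph{number system} if every $z\in\OO$ has a finite expansion
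\[
z=\sum_{j\ge0}\varepsilon_j(z)q^j,\qquad \varepsilon_j(z)\in\DD .
\]
This expansion is then unique. The system is \emph{canonical} if $\DD=\{0,1,\dots,|N(q)|-1\}$. K\'atai and Szab\'o~\cite{KS} showed that the canonical systems of $\Z[i]$ are those with $q=-a\pm i$ and $a\ge1$. The two most studied functions of the digits are their sum and the Rudin--Shapiro function,
\[
s(z)=\sum_{j\ge0}\varepsilon_j(z),\qquad r(z)=\big|\{j\ge0:\ \varepsilon_j(z)\varepsilon_{j+1}(z)\ne0\}\big| .
\]

For the usual expansion of positive integers, Gelfond~\cite{Gel} asked how the digit sums of the primes are distributed in residue classes. The answer was found about forty years later~\cite{MR10}.

\begin{thmx}[Mauduit/Rivat, 2010]\label{ThmMR}
Let $q,m\ge2$ be integers, let $s_q$ be the sum of digits in base $q$, and put $g=(m,q-1)$. There exists $\delta>0$ such that, for all $c\in\Z$,
\[
\big|\{p\le x:\ s_q(p)\equiv c \pmod m\}\big|=\frac gm\,\pi(x;g,c)+O(x^{1-\delta}).
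\]
\end{thmx}

The same authors later treated the Rudin--Shapiro sequence~\cite{MR15}.

\subsection{Results on the digits of primes in number fields}

Drmota, Rivat and Stoll~\cite{DRS} and Morgenbesser~\cite{Mor} obtained analogues of Theorem~\ref{ThmMR} for Gaussian primes. General number systems were treated in~\cite[Theorems 1 and 2]{DH}.

\begin{thmx}[Drappeau/Hanna, 2020]\label{ThmDH}
Suppose that $\OO$ is principal. Let $p$ run over the prime elements of $\OO$ with at most $J$ digits, and let $J\to\infty$.
\begin{enumerate}
\item[(1)] For a linear form $\varphi:K\to\R$, the numbers $\varphi(s(p))$ become equidistributed modulo $1$ if and only if $\varphi(\DD)\not\subset\Q$.
\item[(2)] If $|\DD|=2$ and $t\notin\Q$, the numbers $t\,r(p)$ become equidistributed modulo $1$.
\end{enumerate}
\end{thmx}

In these results the primes fill the ambient set up to a logarithmic factor. The rational primes do not. The integers up to $x$ need so many digits that there are $\gg x^d$ elements of $\OO$ of the same length. Drappeau and Hanna~\cite[Section 1.2]{DH} raise the problem of restricting Theorem~\ref{ThmDH} to the rational numbers that are prime in $\OO$, and note that their arguments do not reach it. Without any primality condition, Grabner, Kirschenhofer and Prodinger~\cite{GKP} had obtained partial results on the mean value of $s$ along the real axis.

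In this article we prove the analogue of Theorem~\ref{ThmMR} for rational primes, in fields of any degree and any class number. We make the following assumption:
\begin{equation}\label{hyp}
K=\Q(q^n)\qquad\text{for every } n\ge1 .
\end{equation}
Equivalently, $\sigma(q)/\sigma'(q)$ is not a root of unity for distinct embeddings $\sigma,\sigma'$ of $K$ into $\C$. Remark~\ref{remscope} shows that this assumption cannot be omitted.

\subsection{Notation}

We set $\varepsilon_j(z)=0$ for $j<0$. Fix $w\ge1$ and a function $\phi:\DD^w\to\{\zeta\in\C:|\zeta|=1\}$ with $\phi(0,\dots,0)=1$. For $0\le a<b\le\infty$ put
\[
f_{a,b}(z)=\prod_{a\le j<b}\phi\big(\varepsilon_{j-w+1}(z),\dots,\varepsilon_j(z)\big),\qquad f=f_{0,\infty}.
\]
We call $f$ a \emph{digital function}. The functions $\e(\varphi(s(z)))$ and $\e(t\,r(z))$ are examples. We say that $f$ is a \emph{character} if $f(z+z')=f(z)f(z')$ for all $z,z'\in\OO$. We also use the following notation.
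\begin{itemize}
\item $\e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t\in\R$ to $\Z$. From now on $p$ is a positive rational prime.
\item $Q=|N(q)|=|\DD|$, and $\NN_j$ is the set of $z\in\OO$ with at most $j$ digits. It is a complete set of residues modulo $q^j$.
\item For $t\in K$, $|t|_\infty=\max_\sigma|\sigma(t)|$ and $\|t\|_\OO=\min_{u\in\OO}|t-u|_\infty$.
\item $\varrho=\min_\sigma|\sigma(q)|>1$, $R=|q|_\infty$ and $\kappa=\log R/\log\varrho\ge1$.
\item $\xi_1,\dots,\xi_d$ is the dual, for the trace form, of a fixed $\Z$-basis of $\OO$. The coordinates of $t\in K$ in that basis are $t_i=\Tr(\xi_it)$, so that $\|t\|_\OO\ll\max_i\|t_i\|$.
\item $\Xi(V)=\{\sum_in_i\xi_i:\ n_i\in\Z,\ |n_i|\le V\}$ and $\Xi^*(V)=\Xi(V)\setminus\{0\}$.
\item $\alpha_j(\xi)=\Tr(\xi q^{-j})$.
\item $\CC$ is complex conjugation, and $|\omega|=\omega_1+\dots+\omega_k$ for $\omega\in\{0,1\}^k$.
\item A random word is \emph{$\tau$-uniform} if its law is within $\tau$ of the uniform law in total variation.
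\end{itemize}
All constants may depend on $(q,\DD)$ and on $\phi$.

\subsection{Main results}

\begin{thm}\label{Thm0}
Let $(q,\DD)$ be a number system satisfying~\eqref{hyp}, and let $f$ be a digital function that is not a character. There exists $\delta>0$ such that, uniformly for $\theta\in\R$,
\[
\sum_{n\le x}\Lambda(n)f(n)\e(\theta n)\ll x^{1-\delta},\qquad \sum_{n\le x}\mu(n)f(n)\e(\theta n)\ll x^{1-\delta}.
\]
\end{thm}

The condition on $f$ is necessary, since a character restricts to a linear phase on $\Z$. For canonical systems we obtain the exact counterpart of Theorem~\ref{ThmMR}.

\begin{cor}\label{Cor1}
Let $(q,\DD)$ be a canonical number system satisfying~\eqref{hyp}, or any canonical number system of $\Z[i]$. Let $m\ge2$ and $g=(m,N(q-1))$. There exists $\delta>0$ such that, for all $c\in\Z$,
\[
\big|\{p\le x:\ s(p)\equiv c\pmod m\}\big|=\frac gm\,\pi(x;g,c)+O(x^{1-\delta}).
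\]
\end{cor}

For $q=-a\pm i$ we have $N(q-1)=a^2+2a+2$. For example, one third of the rational primes have digit sum divisible by $3$ in base $-2+i$. The counterpart of Theorem~\ref{ThmDH} is as follows.

\begin{cor}\label{Cor2}
Let $(q,\DD)$ be a number system satisfying~\eqref{hyp}, and let $p$ run over the rational primes in a fixed reduced residue class.
\begin{enumerate}
\item[(1)] For a linear form $\varphi:K\to\R$, the sequence $\varphi(s(p))$ is equidistributed modulo $1$ if and only if $\varphi(\DD)\not\subset\Q$.
\item[(2)] The sequence $r(p)$ is equidistributed modulo every $m\ge2$, and $t\,r(p)$ is equidistributed modulo $1$ for every $t\notin\Q$.
\end{enumerate}
If $K/\Q$ is cyclic, in particular if it is quadratic, the same holds when $p$ runs over the rational primes that remain prime in $\OO$.
\end{cor}

\begin{rem}\label{remscope}
Without~\eqref{hyp} these statements can fail. For $q=\sqrt{-2}$ and $\DD=\{0,1\}$, a rational integer has nonzero digits only in even positions, so $r$ vanishes on $\Z$.

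Our results have two further limits. They apply to all rational primes in every field, but they isolate the inert primes only when these are defined by congruences; general Chebotarev conditions are not treated. Also, the implied constants are ineffective, because we use a consequence of the Subspace Theorem.
\end{rem}

We deduce Theorem~\ref{Thm0} from the following bounds for linear and bilinear sums.

\begin{thm}\label{Thm1}
Let $(q,\DD)$ and $f$ be as in Theorem~\ref{Thm0}. The following estimates hold uniformly for $\theta\in\R$.
\begin{enumerate}
\item[(1)] There exists $\delta_1>0$ such that $\sum_{n\le x}f(n)\e(\theta n)\ll x^{1-\delta_1}$.
\item[(2)] For every $\beta>0$ there exists $\delta_2>0$ such that, for $x^\beta\le M\le x^{1/2}$ and $|a_m|,|b_n|\le1$,
\[
\sum_{M<m\le2M}\ \sum_{n\le x/m}a_mb_nf(mn)\e(\theta mn)\ll_\beta x^{1-\delta_2}.
\]
\end{enumerate}
\end{thm}

The integers $mn$ have too many digits for all of them to be jointly equidistributed. We therefore remove the digits one block at a time. Each block costs one application of the Cauchy--Schwarz inequality, with a shift that leaves this block unchanged. This technique is due to Spiegelhofer~\cite{Spi}. It was extended to the Zeckendorf expansion by Drmota, M\"ullner and Spiegelhofer~\cite{DMS}, and to all integer bases by Toumi~\cite{Tou}.

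Our shifts must be rational integers, while the digits are governed by a $d$-dimensional torus. We show that a rational shift can fix any distant block and still have nearly uniform digits in one chosen window. On that window we then average over $\OO$ instead of $\Z$, and apply the following estimate of Gowers type. It does not require~\eqref{hyp}.

\begin{thm}\label{Thm2}
Let $f$ be a digital function that is not a character, and let $k\ge1$. There exists $c_k>0$ with the following property. Let $0\le a\le a'<b'\le b<\infty$. Let $z_i^0,z_i^1$ $(1\le i\le k)$ be independent random elements of $\OO$, each having a $\tau$-uniform word of digits in the positions $[a',b')$. Put $z_\omega=\sum_iz_i^{\omega_i}$. Then
\[
\E\,\Big|Q^{-b}\sum_{u\in\NN_b}\ \prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}f_{a,b}(u+z_\omega)\Big|\ll_k\exp\big(-c_k(b'-a')\big)+\tau .
\]
\end{thm}

Gowers norms of the Thue--Morse and Rudin--Shapiro sequences were first estimated by Konieczny~\cite{Kon}. We obtain cancellation by exchanging words of digits placed after a run of zeros, a device used for integer bases by Toumi~\cite[Section 4.2]{Tou}.

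\medskip
Section~\ref{secTools} recalls the known results that we use. Section~\ref{secLemmas} contains lemmas on carries, on the distribution of digits and on the traces $\alpha_j(\xi)$. We prove Theorem~\ref{Thm2} in Section~\ref{secGowers}, Theorem~\ref{Thm1} in Section~\ref{secBilinear}, and Theorem~\ref{Thm0} with its corollaries in Section~\ref{secPrimes}. The inequalities between the parameters are checked in Annexe~\ref{annexe}.

\section{Tools}\label{secTools}

\subsection{The iterated Cauchy--Schwarz inequality}

\begin{lem}\label{CS}
Let $h_1,\dots,h_k$ be independent random variables with finitely many values. Let $G,u_1,\dots,u_k$ be functions of $(h_1,\dots,h_k)$ bounded by $1$, where $u_i$ does not depend on $h_i$. If $h_i^0,h_i^1$ are independent copies of $h_i$, then
\[
\Big|\E\,G\prod_{i=1}^ku_i\Big|^{2^k}\le\E\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}G(h_1^{\omega_1},\dots,h_k^{\omega_k}).
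\]
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality $k$ times. The $i$th application duplicates $h_i$ and removes all copies of $u_i$; see~\cite[Appendix B]{GT}.
\end{proof}

\subsection{Vaughan's identity}

\begin{lem}\label{Vaughan}
Let $|g(n)|\le1$ and $2\le U\le x^{1/4}$. Put
\[
S_I=\sum_{m\le U^2}\max_{t\le x}\Big|\sum_{n\le t/m}g(mn)\Big|,\qquad
S_{II}=\sup\Big|\sum_{M<m\le2M}\sum_{n\le x/m}a_mb_ng(mn)\Big|,
\]
where the supremum is over $U\le M\le x^{1/2}$ and $|a_m|,|b_n|\le1$. Then both $\sum_{n\le x}\Lambda(n)g(n)$ and $\sum_{n\le x}\mu(n)g(n)$ are $\ll U+x^{o(1)}(S_I+S_{II})$.
\end{lem}

\begin{proof}
Use~\cite[Propositions 13.4 and 13.5]{IK}, partial summation and the divisor bound. In the bilinear term both variables exceed $U$. Either the first is at most $x^{1/2}$, or it is larger and the second is at most $x^{1/2}$. In each case split the short variable dyadically.
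\end{proof}

\subsection{Sums of $S$-units}

Let $\widetilde K$ be a number field. We normalize its absolute values so that $\prod_v|y|_v=1$ for $y\ne0$; thus $|\cdot|_v$ is the modulus at a real place and the square of the modulus at a complex place. The next lemma is the case $T=\{v\}$ of a theorem of Evertse~\cite[Theorem 2]{Ev}.

\begin{lem}\label{Evertse}
Let $S$ be a finite set of places of $\widetilde K$ containing the infinite ones, let $v\in S$, $n\ge1$ and $\gamma>0$. Let $y_1,\dots,y_n$ be integers of $\widetilde K$ such that no nonempty subsum vanishes, and let $Y$ be the largest modulus of their conjugates. Then
\[
|y_1+\dots+y_n|_v\ \prod_{i=1}^n\prod_{v'\in S}|y_i|_{v'}\ \gg_{\widetilde K,S,n,\gamma}\ Y^{-\gamma}\max_i|y_i|_v .
\]
\end{lem}

\section{Several lemmas on number systems}\label{secLemmas}

Put $C_0=\max_{b\in\DD}|b|_\infty/(\varrho-1)$. Then $|zq^{-i}|_\infty\le C_0$ for $z\in\NN_i$. We begin with a converse.

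\begin{lem}\label{length}
For each $B>0$ there is an integer $\ell(B)\ge1$ such that, if $z\in\OO$, $i\ge0$ and $|zq^{-i}|_\infty\le B$, then $z\in\NN_{i+\ell(B)}$.
\end{lem}

\begin{proof}
Write $z=z'+q^iz''$ with $z'\in\NN_i$. Then $|z''|_\infty\le B+C_0$. Only finitely many $z''\in\OO$ satisfy this bound, and each has a finite expansion.
\end{proof}

Let $\ell=\ell(C_0+1)$. We say that $y\in\OO$ has a \emph{gap} in an interval of positions if $\ell+w$ consecutive digits of $y$ in this interval are zero. By splitting a word into disjoint pieces of length $\ell+w$, we find $c>0$ such that
\begin{equation}\label{nogap}
\text{a uniform random word of length $n$ has no gap with probability $O(\exp(-cn))$.}
\end{equation}
A gap stops the propagation of carries.

\begin{lem}[Cutting out digits]\label{cut}
Let $i\le a<b\le\infty$ with $a\ge0$, and let $y,z\in\OO$. Suppose that $y$ has a gap in $[i,a)$, or that $i<0$. Suppose also that
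\[
\|zq^{-b}\|_\OO\le R^{-(b-i)}\quad\text{if }b<\infty,\qquad |zq^{-i}|_\infty\le1\quad\text{if }b=\infty.
\]
Then $y$ and $y+z$ have the same digits in the positions $[a-w,b)$. In particular $f_{a,b}(y+z)=f_{a,b}(y)$.
\end{lem}

\begin{proof}
If $b<\infty$, there is $z_0\equiv z\pmod{q^b}$ with $|z_0q^{-i}|_\infty\le1$. Replacing $z$ by $z_0$ does not change the digits of $y+z$ below $b$. So in both cases we may assume that $|zq^{-i}|_\infty\le1$.

If $i<0$, all conjugates of $z$ have modulus less than $1$, and $z=0$. Otherwise let the gap start at $i'\ge i$, so that $i'+\ell\le a-w$. We have $y=y_0+q^{i'+\ell}y_1$ with $y_0\in\NN_{i'}$. Since $|(y_0+z)q^{-i'}|_\infty\le C_0+1$, Lemma~\ref{length} gives $y_0+z\in\NN_{i'+\ell}$. Hence the digits from position $i'+\ell$ onwards are unchanged.
\end{proof}

The next lemma passes from Fourier coefficients to digits. It needs no information on the boundary of the fundamental tile.

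\begin{lem}\label{coupling}
Let $j\ge1$ and $V\ge2$ be integers, and let $y$ be a random element of $\OO$ such that
\begin{equation}\label{fourier}
\big|\E\,\e(\Tr(\xi yq^{-j}))\big|\le V^{-d-1}\qquad\text{for all }\xi\in\Xi^*(V).
\end{equation}
\begin{enumerate}
\item[(1)] One can couple $y$ with a uniform random element $u$ of $\NN_j$ so that $\|(y-u)q^{-j}\|_\OO\le V^{-1/4}$ with probability $1-O(V^{-1/2})$.
\item[(2)] If $1\le n\le j/2$ and $V\ge R^{8n}$, then the word of digits of $y$ in the positions $[j-n,j)$ is $O(\exp(-c'n))$-uniform, where $c'>0$ is a constant.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{fourier}, the character $z\mapsto\e(\Tr(\xi zq^{-j}))$ of $\OO/q^j\OO$ is nontrivial for every $\xi\in\Xi^*(V)$. Consider the Fej\'er kernel
\[
\Psi(t)=\prod_{i=1}^d\sum_{|n_i|<V}\Big(1-\frac{|n_i|}V\Big)\e(n_it_i)\ge0 .
\]
By orthogonality, the numbers $Q^{-j}\Psi((y-u')q^{-j})$, $u'\in\NN_j$, sum to $1$ for each $y$. Given $y$, choose $u'$ with these probabilities, and put $t=(y-u')q^{-j}$.

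Orthogonality also gives $\E\,\e(t_i)=1-1/V$. Thus $\E\|t_i\|^2\ll1/V$, and by Markov's inequality $\|t\|_\OO\le V^{-1/4}$ with probability $1-O(V^{-1/2})$. By~\eqref{fourier}, $u'$ takes each value with probability $Q^{-j}(1+O(1/V))$. So it can be coupled with a uniform $u$ in such a way that $u=u'$ with probability $1-O(1/V)$. This proves (1).

For (2), note that $V^{-1/4}\le R^{-2n}$. By Lemma~\ref{cut}, $y$ and $u$ have the same digits in $[j-n,j)$ whenever the event in (1) holds and $u$ has a gap in $[j-2n,j-n)$. We conclude by~\eqref{nogap}.
\end{proof}

For $y\in\Z$ we have $\Tr(\xi yq^{-j})=y\alpha_j(\xi)$, so we need to know the size of $\alpha_j(\xi)$. Clearly
\begin{equation}\label{upper}
|\alpha_j(\xi)|\ll W\varrho^{-j}\qquad(\xi\in\Xi(W),\ j\ge0).
\end{equation}
The matching lower bound is the only place where~\eqref{hyp} is used.

\begin{lem}\label{traces}
Assume~\eqref{hyp}. There is a constant $A\ge2$ such that, for every $C\ge1$, the following holds for $W\ge W_0(C)$, $0\le j\le C\log W$ and $\xi\in\Xi(W)$.
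\begin{enumerate}
\item[(1)] If $\alpha_j(\xi)\notin\Z$, then $\|\alpha_j(\xi)\|\ge W^{-A}\varrho^{-j}$.
\item[(2)] If $\xi\ne0$ and $\varrho^j\ge W^A$, then $\alpha_j(\xi)\notin\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\xi\ne0$. The constants $B,B',A_1$ below do not depend on $C$. Let $\widetilde K\subset\C$ be the normal closure of $K$, and let $S$ consist of its infinite places and the places dividing $Q$. Fix an integer $D\ge1$ with $D\xi_i\in\OO$ for all $i$. For each embedding $\sigma$ of $K$ put
\[
y_\sigma=\sigma(D\xi)\,\sigma(Q/q)^j,\qquad\text{so that}\qquad\sum_\sigma y_\sigma=DQ^j\alpha_j(\xi).
\]
The number $\sigma(Q/q)$ is an algebraic integer and an $S$-unit. The number $\sigma(D\xi)$ is a nonzero algebraic integer whose conjugates are $O(W)$. By the product formula,
\[
\prod_{v\in S}|y_\sigma|_v\ll W^{[\widetilde K:\Q]},\qquad W^{-B'}\le|\sigma(D\xi)|_v\le W^{B'}\quad(v\in S).
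\]
The conjugates of $y_\sigma$ have modulus at most $W^{O(C)}$. Apply Lemma~\ref{Evertse} with $\gamma$ small in terms of $C$. For $v\in S$ and any nonempty set $\Sigma$ of embeddings such that no subsum of $\sum_{\sigma\in\Sigma}y_\sigma$ vanishes, we get
\begin{equation}\label{subsum}
\Big|\sum_{\sigma\in\Sigma}y_\sigma\Big|_v\ge W^{-B}\max_{\sigma\in\Sigma}|y_\sigma|_v,\qquad B=d[\widetilde K:\Q]+1 .
\end{equation}

Suppose that some subsum of $\sum_\sigma y_\sigma$ vanishes. A minimal one has at least two terms. Write its index set as $\Sigma\cup\{\sigma'\}$ with $\sigma'\notin\Sigma$, and pick $\sigma\in\Sigma$. By~\eqref{subsum}, $|y_{\sigma'}|_v\ge W^{-B}|y_\sigma|_v$, and therefore
\[
|\sigma(q)/\sigma'(q)|_v^{\,j}\ge W^{-B-2B'}\qquad\text{for all }v\in S .
\]
The $S$-unit $\sigma(q)/\sigma'(q)$ is not a root of unity. By Kronecker's theorem and the product formula, it has absolute value less than $1$ at some $v\in S$. Hence $\varrho^j<W^{A_1}$ for a suitable constant $A_1\ge2$.

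Now let $\varrho^j\ge W^{A_1}$. Then no subsum vanishes, and~\eqref{subsum} applies to the full sum at the place given by $\widetilde K\subset\C$. Since $|N(D\xi)|\ge1$, every conjugate of $\xi$ has modulus $\gg W^{1-d}$. Thus
\[
|\alpha_j(\xi)|\ge W^{-B}\max_\sigma|\sigma(\xi q^{-j})|\ge W^{-B-d}\varrho^{-j}.
\]
By~\eqref{upper} we also have $|\alpha_j(\xi)|\le1/2$, so that $\|\alpha_j(\xi)\|=|\alpha_j(\xi)|\neq 0$.

If instead $\varrho^j<W^{A_1}$, we use $\alpha_j(\xi)\in Q^{-j}\Z$ and $Q^j\le\varrho^{\kappa dj}\le W^{\kappa dA_1}$. The lemma follows with $A=\max(B+d,\kappa dA_1)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm2}}\label{secGowers}

\subsection{Two cubes with different weights}

The definition of $f$ gives $f(0)=1$ and
\begin{equation}\label{mult}
f(qz)=f(z),\qquad f(z+q^nz')=f(z)f(z')\quad(z\in\NN_i,\ n\ge i+w).
\end{equation}
For $\mathbf r=(r_1,\dots,r_k)\in\OO^k$ and $v\in\OO$ put
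\[
D_{\mathbf r}(v)=\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}f(v+\omega\cdot\mathbf r).
\]

\begin{lem}\label{cubes}
If $f$ is not a character, then for every $k\ge1$ there are $\mathbf r\in\OO^k$ and $v,v'\in\OO$ with $D_{\mathbf r}(v)\ne D_{\mathbf r}(v')$.
\end{lem}

\begin{proof}
Suppose not, and let $k\ge1$ be minimal such that $D_{\mathbf r}(v)=B(\mathbf r)$ is independent of $v$ for all $\mathbf r$. If $k=1$, then $f(v)\overline{f(v+r_1)}=\overline{f(r_1)}$, so $f$ is a character. Hence $k\ge2$.

The identity $D_{(r_1+r_1',r_2,\dots)}(v)=D_{(r_1,r_2,\dots)}(v)\,D_{(r_1',r_2,\dots)}(v+r_1)$ and symmetry show that $B$ is a character in each variable. By~\eqref{mult} we have $B(q\mathbf r)=B(\mathbf r)$. For fixed $\mathbf r$ and large $n$, taking $v=0$ and using~\eqref{mult} again, we get
\[
B(r_1,\dots,r_{k-1},q^nr_k)=\prod_{\omega\in\{0,1\}^{k-1}}\CC^{|\omega|}\overline{f(r_k)}=1 .
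\]
Choose one $n$ that works for all $k$-tuples from a $\Z$-basis of $\OO$. Since $B$ is a character in each variable, this $n$ works for all $\mathbf r$. Then $B(\mathbf r)=B(q^n\mathbf r)=1$ for all $\mathbf r$. This says that $D_{(r_1,\dots,r_{k-1})}(v)$ is independent of $v$, which contradicts the minimality of $k$.
\end{proof}

\subsection{Switching words}

Fix $\mathbf r,v,v'$ as in Lemma~\ref{cubes}, and put $\zeta=D_{\mathbf r}(v')/D_{\mathbf r}(v)\ne1$. Choose $T\ge w+\ell((k+1)C_0)$ so large that $\NN_T$ contains all the elements $r_i$, $v+\omega\cdot\mathbf r$ and $v'+\omega\cdot\mathbf r$. Inside $[a',b')$ choose $\lfloor(b'-a')/3T\rfloor$ disjoint intervals $[j,j+3T)$, which we call \emph{slots}. For $z\in\OO$ put
\[
z[j]=\sum_{0\le n<3T}\varepsilon_{j+n}(z)q^n .
\]
Fix the $z_i^0,z_i^1$ for the moment, and write $\Pi(u)=\prod_\omega\CC^{|\omega|}f_{a,b}(u+z_\omega)$. Call a slot \emph{good} if
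\[
z_i^0[j]=0\quad\text{and}\quad z_i^1[j]=q^Tr_i\qquad(1\le i\le k).
\]
Call a good slot \emph{active} for $u\in\NN_b$ if $u[j]\in\{q^Tv,q^Tv'\}$.

\begin{lem}\label{switch}
In a good slot, changing $u[j]$ from $q^Tv$ to $q^Tv'$ multiplies $\Pi(u)$ by $\zeta$, whatever the other digits of $u$.
\end{lem}

\begin{proof}
Let $u[j]=q^Tv^*$ with $v^*\in\{v,v'\}$. Then
\[
u+z_\omega=A_\omega+q^{j+T}(v^*+\omega\cdot\mathbf r)+q^{j+3T}B_\omega,
\]
where $A_\omega,B_\omega\in\OO$ do not depend on $v^*$, and $A_\omega$ is a sum of $k+1$ elements of $\NN_j$. By Lemma~\ref{length}, $A_\omega\in\NN_{j+T-w}$. The three terms therefore occupy disjoint ranges of positions, separated by at least $w$ zeros. Every factor of $f$ that involves a position in $[j+T,j+2T)$ has its index in the slot, hence in $[a,b)$. It follows that
\[
f_{a,b}(u+z_\omega)=f(v^*+\omega\cdot\mathbf r)\,f_{a,b}(A_\omega+q^{j+3T}B_\omega).
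\]
Thus $\Pi(u)$ is $D_{\mathbf r}(v^*)$ times a number that does not depend on $v^*$.
\end{proof}

\subsection{Final estimates}

Let $u$ be uniform in $\NN_b$, so that its digits are independent and uniform. Condition on the set of active slots and on all the digits outside them. In each active slot the two possible words are then equally likely, independently of the other slots. By Lemma~\ref{switch}, the conditional mean of $\Pi(u)$ has modulus $|(1+\zeta)/2|^n$, where $n$ is the number of active slots. The good slots are active independently, each with probability $2Q^{-3T}$. If there are $G$ good slots, we obtain
\[
\Big|Q^{-b}\sum_{u\in\NN_b}\Pi(u)\Big|\le(1-\gamma)^G,\qquad\gamma=2Q^{-3T}\Big(1-\frac{|1+\zeta|}2\Big)\in(0,1).
\]
The number $G$ depends only on the digits of the $z_i^0,z_i^1$ in $[a',b')$. At the cost of an error $2k\tau$ we may take these digits to be uniform. The slots are then good independently, each with probability $Q^{-6kT}$. Hence
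\[
\E(1-\gamma)^G\le\big(1-\gamma Q^{-6kT}\big)^{\lfloor(b'-a')/3T\rfloor}+2k\tau ,
\]
which proves Theorem~\ref{Thm2}.

\section{Proof of Theorem~\ref{Thm1}}\label{secBilinear}

Fix $\beta>0$; for part (1) take $\beta=1/100$. In this section $x$ is large, implied constants may depend on $\beta$, and $\delta>0$ is a constant that may change from line to line. Let $A$ be as in Lemma~\ref{traces}, and let $\eta>0$ be a small constant. We set
\begin{gather*}
L=\frac{\log x}{\log\varrho},\qquad\nu=\lfloor\eta L\rfloor,\qquad X=\varrho^\nu\asymp x^\eta,\qquad H=\lceil x^{1/5}\rceil,\qquad Z=\lceil9\kappa(2d+2)(A+2)\rceil,\\
V=\lceil R^{8\nu}\rceil,\qquad W=V^{2d+2},\qquad V_1=\lceil R^{4(2Z+1)\nu}\rceil,\qquad W_1=V_1^{d+2},\\
\lambda=\nu\Big\lfloor\frac L{20\nu}\Big\rfloor,\qquad a_0=\lambda-Z\nu,\qquad b_0=\lambda+Z\nu,\qquad J=\nu\Big\lfloor\frac{4L}{5\nu}\Big\rfloor .
\end{gather*}
In Annexe~\ref{annexe} we check that $\eta$ can be chosen so that
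\begin{gather}
W^{A+2}\le X^Z\le X^{Z+2}\le W_1\le W_1^A\le x^{\min(\beta,1/100)},\label{P1}\\
x^{1/25}\le\varrho^{a_0-\nu}\le\varrho^{b_0}\le x^{3/50},\qquad x^{3/4}\le\varrho^{J-\nu}\le\varrho^J\le x^{4/5}.\label{P2}
\end{gather}
We only apply Lemma~\ref{traces} with $j\le L$ and with heights that exceed a fixed power of $x$, so its hypothesis $j\le C\log W$ always holds for a fixed $C$.

We shall estimate sums over $n$ of
\[
F(n)=f(m_1n)\overline{f(m_2n)}\,\e(\theta n).
\]
Cut the positions below $J$ into the intervals $[b-\nu,b)$, where $b\in\{\nu,2\nu,\dots,J\}$. A \emph{block} is a pair $(\iota,b)$ with $\iota\in\{1,2\}$, except that we exclude the pairs with $\iota=1$ and $a_0<b\le b_0$. The number $k$ of blocks satisfies $2\le k\le2/\eta$, and
\begin{equation}\label{factor}
F(n)=f_{a_0,b_0}(m_1n)\cdot f_{J,\infty}(m_1n)\overline{f_{J,\infty}(m_2n)}\,\e(\theta n)\prod_{(\iota,b)}\CC^{\iota-1}f_{b-\nu,b}(m_\iota n).
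\end{equation}
We will remove every factor except the first.

\subsection{Step 1: Discarding exceptional integers and multipliers}

Let $\EE$ be the set of $y\in\Z$ that have no gap in $[a-\nu,a)$ for at least one $a\in\{\nu,2\nu,\dots,J\}$. Note that $0\notin\EE$.

\begin{lem}\label{exceptional}
We have $|\EE\cap[1,2x]|\ll x^{1-\delta}$.
\end{lem}

\begin{proof}
Put $n=\lfloor\nu/(9\kappa A)\rfloor$ and $V_2=\lceil R^{8n}\rceil\le V$. Then $V_2^A\le X\le\varrho^a$ for each $a$ under consideration. Lemma~\ref{traces} and~\eqref{P2} give $\|\alpha_a(\xi)\|\ge X^{-1}x^{-4/5}$ for $\xi\in\Xi^*(V_2)$. For a uniform random integer $y\in[1,2x]$, it follows that
\[
|\E\,\e(y\alpha_a(\xi))|\le Xx^{-1/5}\le V_2^{-d-1},
\]
by~\eqref{P1}. By Lemma~\ref{coupling}(2), the word of digits of $y$ in $[a-n,a)$ is $O(x^{-\delta})$-uniform. By~\eqref{nogap}, it contains a gap with probability $1-O(x^{-\delta})$. There are $O(1)$ values of $a$.
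\end{proof}

\begin{de}
A pair of integers $(m_1,m_2)$ is \emph{regular} if
\begin{align}
\|m_1\alpha_\lambda(\xi)+m_\iota\alpha_b(\xi')\|&\ge\tfrac12x^{-1/10}&&\text{for all blocks }(\iota,b),\ \xi\in\Xi^*(V),\ \xi'\in\Xi(V),\label{R1}\\
\|m_1\alpha_{b_0}(\xi)\|&\ge\tfrac12x^{-1/10}&&\text{for all }\xi\in\Xi^*(V_1).\label{R2}
\end{align}
\end{de}

\begin{lem}\label{regular}
The pair $(1,0)$ is regular. If $M\ge x^\beta$, then all but $O(M^2x^{-\delta})$ pairs $(m_1,m_2)\in(M,2M]^2$ are regular.
\end{lem}

\begin{proof}
Lemma~\ref{traces}, \eqref{P1} and~\eqref{P2} give
\begin{equation}\label{sep0}
\|\alpha_{b_0}(\xi)\|\ge W_1^{-A}\varrho^{-b_0}\ge x^{-1/10}\qquad(\xi\in\Xi^*(W_1)).
\end{equation}
We claim that, for $0\le b\le J$ with $|b-\lambda|\ge Z\nu$,
\begin{equation}\label{sep}
\|\alpha_\lambda(\xi)+\alpha_b(\xi')\|\ge x^{-1/10}\qquad(\xi\in\Xi^*(W),\ \xi'\in\Xi(W)).
\end{equation}
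Write $\alpha=\alpha_\lambda(\xi)$ and $\alpha'=\alpha_b(\xi')$. By Lemma~\ref{traces} and~\eqref{upper},
\[
x^{-7/100}\le W^{-A}\varrho^{-\lambda}\le\|\alpha\|\ll W\varrho^{-\lambda}.
\]
If $b\ge\lambda+Z\nu$, then $|\alpha'|\ll WX^{-Z}\varrho^{-\lambda}\le W^{-A-1}\varrho^{-\lambda}$, so $\|\alpha'\|\le\|\alpha\|/2$. If $b\le\lambda-Z\nu$, then either $\alpha'\in\Z$ or, by Lemma~\ref{traces}(1),
\[
\|\alpha'\|\ge W^{-A}X^Z\varrho^{-\lambda}\ge W^2\varrho^{-\lambda}\ge2\|\alpha\| .
\]
In all cases $\|\alpha+\alpha'\|\ge\|\alpha\|/2$, which proves~\eqref{sep}. In particular $\|\alpha_\lambda(\xi)\|\ge x^{-1/10}$ for $\xi\in\Xi^*(W)$. Every block with $\iota=1$ has $|b-\lambda|\ge Z\nu$, so $(1,0)$ is regular.

Now fix $m_2$, a block $(\iota,b)$, and $\xi,\xi'$ as in~\eqref{R1}. Suppose that two values of $m_1$ violate~\eqref{R1}, and let $l\ge1$ be their difference. Subtracting, we get
\[
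\|\alpha_\lambda(l\xi)+\alpha_b(l\xi')\|<x^{-1/10}\quad\text{if }\iota=1,\qquad\|\alpha_\lambda(l\xi)\|<x^{-1/10}\quad\text{if }\iota=2 .
\]
By the above, this forces $l>V^{2d+1}$. Since $M\ge W$, at most $2MV^{-2d-1}$ values of $m_1$ violate this instance of~\eqref{R1}. There are $O(V^{2d})$ instances, so~\eqref{R1} fails for $O(M/V)$ values of $m_1$. In the same way, \eqref{sep0} shows that~\eqref{R2} fails for $O(V_1^d\cdot MV_1^{-d-1})$ values of $m_1$.
\end{proof}

Steps 2 to 4 prove the following estimate.

\begin{prop}\label{key}
Let $(m_1,m_2)$ be a regular pair with $0\le m_1,m_2\le2x^{1/2}$. Let $N\ge x^{1/2}/2$ be an integer, and let $E$ be the number of $1\le n\le N$ such that $m_1n\in\EE$ or $m_2n\in\EE$. For every interval $I\subset[1,N]$ and every $\theta\in\R$,
\[
\sum_{n\in I}F(n)\ll Nx^{-\delta}+E .
\]
\end{prop}

\subsection{Step 2: Constructing the shifts}

\begin{lem}\label{shifts}
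Let $(m_1,m_2)$ be regular. For each block $(\iota,b)$ there is a random integer $h$ with $|h|\le H$ such that:
\begin{enumerate}
\item[(1)] $\|m_\iota hq^{-b}\|_\OO\le R^{-2\nu}$ with probability $1-O(x^{-1})$;
\item[(2)] the word of digits of $m_1h$ in $[\lambda-\nu,\lambda)$ is $O(x^{-\delta})$-uniform.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(h)=H^{-2}\max(H-|h|,0)$ for $h\in\Z$. Its Fourier transform $\widehat\psi(t)=\sum_h\psi(h)\e(ht)$ satisfies
\[
\widehat\psi(0)=1,\qquad0\le\widehat\psi(t)\le(2H\|t\|)^{-2}.
\]
For $t\in K$ put
\[
\Phi(t)=\prod_{i=1}^d\cos^{2V}(\pi t_i)=\sum_{\xi'\in\Xi(V)}c_{\xi'}\,\e(\Tr(\xi't)).
\]
The coefficients $c_{\xi'}$ are nonnegative and sum to $1$, and the largest is $c_0\ge(2V+1)^{-d}$. Hence
\[
\Gamma:=\sum_h\psi(h)\Phi(m_\iota hq^{-b})=\sum_{\xi'}c_{\xi'}\widehat\psi(m_\iota\alpha_b(\xi'))\ge(2V+1)^{-d}.
\]
We give $h$ the law $\Gamma^{-1}\psi(h)\Phi(m_\iota hq^{-b})$.

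We have $\Phi(t)\le\exp(-4V\max_i\|t_i\|^2)$. If $\|t\|_\OO>R^{-2\nu}\ge V^{-1/4}$, this is at most $\exp(-c''V^{1/2})$ for a constant $c''>0$. Since $V\gg x^\eta$, we obtain (1).

For $\xi\in\Xi^*(V)$, conditions~\eqref{R1} and~\eqref{P1} give
\[
|\E\,\e(m_1h\alpha_\lambda(\xi))|=\Gamma^{-1}\sum_{\xi'}c_{\xi'}\widehat\psi\big(m_1\alpha_\lambda(\xi)+m_\iota\alpha_b(\xi')\big)\le(2V+1)^dx^{-1/5}\le V^{-d-1}.
\]
Now (2) follows from Lemma~\ref{coupling}(2).
\end{proof}

\subsection{Step 3: Cutting out the blocks}

Number the blocks from $1$ to $k$. Let $h_1,\dots,h_k$ be independent, with the laws given by Lemma~\ref{shifts}. Put $n'=n+h_1+\dots+h_k$. The function $F$ is defined on all of $\Z$, and
\begin{equation}\label{shifted}
\sum_{n\in I}F(n)=\sum_{n\in I}\E\,F(n')+O(H).
\end{equation}

Suppose that each $h_i$ satisfies the inequality in Lemma~\ref{shifts}(1), and that $m_1n',m_2n'\notin\EE$. Let $(\iota,b)$ be the $i$th block. Apply Lemma~\ref{cut} with $y=m_\iota n'$ and $z=-m_\iota h_i$. The required gap lies in $[b-2\nu,b-\nu)$, and none is needed when $b=\nu$. We get
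\[
f_{b-\nu,b}(m_\iota n')=f_{b-\nu,b}\big(m_\iota(n'-h_i)\big),
\]
and the right-hand side does not depend on $h_i$. Moreover $|m_\iota(n'-n)|\le2kHx^{1/2}\le\varrho^{J-\nu}$ by~\eqref{P2}. So Lemma~\ref{cut} with $b=\infty$ gives
\[
f_{J,\infty}(m_\iota n')=f_{J,\infty}(m_\iota n)\qquad(\iota=1,2).
\]
Finally, $\e(\theta n')=\e(\theta(n'-h_1))\,\e(\theta h_1)$. The first factor does not depend on $h_1$, and the second does not depend on $h_2$.

We make these substitutions in~\eqref{factor} for all $n\in I$ and all values of the shifts. For fixed shifts, at most $E+O(H)$ integers $n\in I$ have $m_1n'\in\EE$ or $m_2n'\in\EE$. Also $H\ll Nx^{-1/4}$. Thus~\eqref{shifted} becomes
\[
\sum_{n\in I}F(n)=\sum_{n\in I}\E\,f_{a_0,b_0}(m_1n')\prod_{i=1}^ku_{i,n}+O(E+Nx^{-1/4}),
\]
where $u_{i,n}$ has modulus $1$ and does not depend on $h_i$.

Let $h_i^0,h_i^1$ be independent copies of $h_i$. Put $z_i^0=m_1h_i^0$, $z_i^1=m_1h_i^1$ and $z_\omega=\sum_iz_i^{\omega_i}$, and let
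\[
\Pi(y)=\prod_{\omega\in\{0,1\}^k}\CC^{|\omega|}f_{a_0,b_0}(y+z_\omega).
\]
We apply Lemma~\ref{CS} for each $n$, extend the sum to $1\le n\le N$ by positivity, and use H\"older's inequality. This gives
\begin{equation}\label{afterCS}
\Big|\sum_{n\in I}F(n)\Big|\le N\Big(\frac1N\sum_{n\le N}\E\,\Pi(m_1n)\Big)^{2^{-k}}+O(E+Nx^{-1/4}).
\end{equation}

\subsection{Step 4: Passing from $\Z$ to $\OO$}

Let $n$ be uniform in $\{1,\dots,N\}$. For $\xi\in\Xi^*(V_1)$, conditions~\eqref{R2} and~\eqref{P1} give
\[
|\E\,\e(m_1n\alpha_{b_0}(\xi))|\le x^{1/10}/N\le V_1^{-d-1}.
\]
By Lemma~\ref{coupling}(1) we can couple $n$ with a uniform $u\in\NN_{b_0}$, the pair $(n,u)$ being independent of the shifts, so that with probability $1-O(x^{-\delta})$
\[
\|(m_1n-u)q^{-b_0}\|_\OO\le V_1^{-1/4}\le R^{-(b_0-a_0+\nu)}.
\]
Each $u+z_\omega$ is uniform modulo $q^{b_0}$. By~\eqref{nogap}, it has a gap in $[a_0-\nu,a_0)$ with probability $1-O(x^{-\delta})$. When all these events hold, Lemma~\ref{cut} with $y=u+z_\omega$ and $z=m_1n-u$ gives $\Pi(m_1n)=\Pi(u)$. Hence
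\[
\frac1N\sum_{n\le N}\E\,\Pi(m_1n)=\E\,Q^{-b_0}\sum_{u\in\NN_{b_0}}\Pi(u)+O(x^{-\delta}).
\]
By Lemma~\ref{shifts}(2), Theorem~\ref{Thm2} applies with $[a,b)=[a_0,b_0)$, $[a',b')=[\lambda-\nu,\lambda)$ and $\tau\ll x^{-\delta}$. Since $k\le2/\eta$ and $\nu\gg\log x$, the right-hand side is $O(x^{-\delta})$. Inserting this in~\eqref{afterCS} proves Proposition~\ref{key}.

\subsection{Step 5: Conclusion}

Part (1) of Theorem~\ref{Thm1} follows from Proposition~\ref{key} with $(m_1,m_2)=(1,0)$ and $N=\lfloor x\rfloor$, together with Lemmas~\ref{exceptional} and~\ref{regular}.

Let $S$ be the sum in part (2), and put $N=\lfloor x/M\rfloor\ge x^{1/2}/2$. By the Cauchy--Schwarz inequality in $n$,
\[
|S|^2\le N\sum_{M<m_1,m_2\le2M}\Big|\sum_{n\le x/\max(m_1,m_2)}f(m_1n)\overline{f(m_2n)}\,\e(\theta(m_1-m_2)n)\Big| .
\]
We use Proposition~\ref{key} for the regular pairs and the trivial bound for the others. Lemma~\ref{regular} gives
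\[
|S|^2\ll M^2N^2x^{-\delta}+MN\,\big|\{(m,n):\ M<m\le2M,\ 1\le n\le N,\ mn\in\EE\}\big| .
\]
By the divisor bound and Lemma~\ref{exceptional}, the last set has $O(x^{1-\delta})$ elements. Thus $|S|^2\ll x^{2-\delta}$, which completes the proof of Theorem~\ref{Thm1}.

\section{Proof of Theorem~\ref{Thm0} and its corollaries}\label{secPrimes}

Let $g(n)=f(n)\e(\theta n)$, and let $\delta_1\le1$ be as in Theorem~\ref{Thm1}(1). For $m\ge1$ and $t\le x$,
\[
\sum_{n\le t/m}g(mn)=\frac1m\sum_{l=0}^{m-1}\ \sum_{y\le t}f(y)\,\e\Big(\Big(\theta+\frac lm\Big)y\Big)\ll x^{1-\delta_1}.
\]
Apply Lemma~\ref{Vaughan} with $U=x^{\delta_1/4}$. The bound above gives $S_I\ll x^{1-\delta_1/2}$, and Theorem~\ref{Thm1}(2) with $\beta=\delta_1/4$ gives $S_{II}\ll x^{1-\delta_2}$. This proves Theorem~\ref{Thm0}.

By partial summation, and by taking $\theta$ rational, we deduce that for every residue class $c_0$ modulo $m_0$ and every digital function $f$ that is not a character,
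\begin{equation}\label{primes}
\sum_{\substack{p\le x\\p\equiv c_0\ (\mathrm{mod}\ m_0)}}f(p)\ll x^{1-\delta}\qquad\text{for some }\delta>0 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
First assume~\eqref{hyp}. Since the digits are rational, $\OO=\Z[q]$. Let $P$ be the minimal polynomial of $q$, and put $\Delta=|P(1)|=|N(q-1)|$. The ring homomorphism $\Z[q]\to\Z/\Delta\Z$ that sends $q$ to $1$ shows that $s(n)\equiv n\pmod\Delta$ for $n\in\Z$.

If $z\mapsto\e(ts(z))$ is a character, then it takes the value $\e(t)$ at every power of $q$. Evaluating it at $P(q)=0$ gives $t\Delta\in\Z$. Now write
\[
\big|\{p\le x:\ s(p)\equiv c\pmod m\}\big|=\frac1m\sum_{l=0}^{m-1}\sum_{p\le x}\e\Big(\frac{l(s(p)-c)}m\Big).
\]
The terms with $l\Delta/m\notin\Z$ are $O(x^{1-\delta})$ by~\eqref{primes}. The remaining $l$ are the multiples of $m/g$. Since $s(p)\equiv p\pmod g$, they contribute $\frac gm\pi(x;g,c)$.

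For $q=-a\pm i$ with $a\ge2$, the ratio $q/\overline q$ is not in $\{\pm1,\pm i\}$, so~\eqref{hyp} holds. For $q=-1\pm i$ we have
\[
q^4=-4,\qquad2=q^2+q^3,\qquad3=1+q^2+q^3 .
\]
So on $\Z$ the function $s$ equals the sum of digits in the canonical system $(-4,\{0,1,2,3\})$ of $\Q$. That system satisfies~\eqref{hyp}, and $\Delta=5$ for both systems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
Since $f(qz)=f(z)$, a digital function that is a character is trivial on $(q-1)\OO$. Its values are therefore roots of unity. If $\varphi(b)\notin\Q$ for some $b\in\DD$, then $\e(l\varphi(s(z)))$ is not a character for any integer $l\ne0$. Equidistribution then follows from~\eqref{primes}, the prime number theorem in progressions and Weyl's criterion. If $\varphi(\DD)\subset\Q$, then $\varphi(s(p))$ takes finitely many values modulo $1$. This proves (1).

For (2), let $f(z)=\e(t\,r(z))$ and let $b$ be a nonzero digit. Then $f(b)=f(qb)=1$ and $f(b+qb)=\e(t)$. So $f$ is not a character when $t\notin\Z$, and we conclude in the same way.

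Finally, let $K/\Q$ be cyclic. By the Kronecker--Weber theorem, the inert primes are, with finitely many exceptions, the primes in a nonempty union of reduced residue classes.
\end{proof}

\appendix
\section*{Annexe}
\section{Choosing the parameters}\label{annexe}

The constants $A$, $\kappa$ and $Z$ depend only on the number system, and not on $\eta$. Since $R^\nu=X^\kappa$, for large $x$ we have $V\le X^{9\kappa}$. Hence
\[
W^{A+2}\le X^{9\kappa(2d+2)(A+2)}\le X^Z .
\]
Similarly $X^{Z+2}\le X^{4(2Z+1)}\le V_1\le X^{5\kappa(2Z+1)}$. Therefore
\[
X^{Z+2}\le W_1\le W_1^A\le X^{C_1},\qquad C_1=5\kappa(2Z+1)(d+2)A .
\]
As $X\le x^\eta$, the choice $\eta=\min(\beta,1/100)/C_1$ gives~\eqref{P1}.

By the definitions of $\lambda$ and $J$,
\[
x^{1/20}X^{-1}\le\varrho^\lambda\le x^{1/20},\qquad x^{4/5}X^{-1}\le\varrho^J\le x^{4/5}.
\]
Using $X^{Z+2}\le x^{1/100}$, we find
\[
\varrho^{a_0-\nu}\ge x^{1/20}X^{-Z-2}\ge x^{1/25},\qquad\varrho^{b_0}\le x^{1/20}X^Z\le x^{3/50},\qquad\varrho^{J-\nu}\ge x^{4/5}X^{-2}\ge x^{3/4}.
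\]
This is~\eqref{P2}. In particular $\nu<a_0<b_0<J$, and these are all multiples of $\nu$, as required in~\eqref{factor}.

\end{document}
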